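# Maximal Rates for Symmetric Decays in the TRSM and a New Four-Higgs Benchmark Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benchmark planes and maximal rates in the Two-Real-Singlet Model (TRSM) have so far come from parameter scans. I derive a closed-form upper bound on the rate for a scalar to be produced and to decay into two identical new scalars, given a limit on the Higgs mixing and a limit on the singlet self-couplings. The bound involves no small-mixing expansion. Under explicit conditions it is the exact maximum whenever the 125 GeV scalar is the lightest state, and it is also the supremum of the resonant four-Higgs rate. This leads to a new plane with a four-Higgs cross section of about 140 fb at the 13 TeV LHC, compared with at most 14 fb in the existing plane BP6 at the same mixing. With the current mixing limit the value is about 110 fb. For light scalars at Higgs factories, I give a plane that comes within 3% of the largest possible rate and has no two-body decays of the Higgs boson into new scalars.

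## I. Introduction and Model

The TRSM [1] adds two real singlets to the Standard Model (SM), each odd under its own $\mathbb Z_2$. Its potential is

$$V=\mu_\Phi^2\Phi^\dagger\Phi+\mu_S^2S^2+\mu_X^2X^2+\lambda_\Phi(\Phi^\dagger\Phi)^2+\lambda_SS^4+\lambda_XX^4+\lambda_{\Phi S}\Phi^\dagger\Phi S^2+\lambda_{\Phi X}\Phi^\dagger\Phi X^2+\lambda_{SX}S^2X^2 .$$

The neutral fields are expanded as $(v_j+\phi_j)/\sqrt2$, with $v_j=(v,v_S,v_X)$ and $v=246$ GeV. The mass eigenstates are $h_a=\sum_jR_{aj}\phi_j$, with $M_1\le M_2\le M_3$. Their couplings to SM particles are rescaled by $\kappa_a=R_{a1}$.

I use the following results of [1]. With $\mathcal M_{jk}=\sum_aM_a^2R_{aj}R_{ak}$, the quartic couplings are

$$\lambda_j=\frac{\mathcal M_{jj}}{2v_j^2},\qquad \lambda_{jk}=\frac{\mathcal M_{jk}}{v_jv_k}\quad(j\neq k). \tag{1}$$

The potential is therefore bounded from below for positive squared masses. The trilinear vertices are $(M_a^2+M_b^2+M_c^2)\,T_{abc}$, where

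$$T_{abc}=\sum_j\frac{R_{aj}R_{bj}R_{cj}}{v_j}. \tag{2}$$

The width for a decay into identical scalars is

$$\Gamma_{a\to bb}=\frac{(M_a^2+2M_b^2)^2\,\beta_b}{32\pi M_a}\,T_{abb}^2,\qquad \beta_b=\sqrt{1-4M_b^2/M_a^2}. \tag{3}$$

As in [1,2], I work in the narrow-width approximation and keep the tree-level two-body decays into scalars. The word "exact" always refers to this framework.

Six benchmark planes were proposed in [1], reviewed in [2] and updated in [3]. Three of them, BP4 to BP6, describe symmetric decays. In BP6, the chain $h_3\to h_2h_2\to4h_{125}$ reaches 14 fb [2]. Maximal rates are currently estimated by sampling the five parameters left at fixed masses [4]. A recent scan finds typical values $\mathrm{BR}(h_2\to h_1h_1)=0.2$ to $0.4$, which strongly suppress the four-Higgs channel [5]. Here I carry out the maximization for symmetric decays analytically. The asymmetric planes are not treated.

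## II. Benchmark planes

### A. Maximal rate for symmetric decays

Let $h\equiv h_{125}$, and call the other two scalars $H$ and $Y$, with $M_H>2M_Y$. In BP4, BP5 and BP6, the pair $(H,Y)$ is $(h_2,h_1)$, $(h_3,h_1)$ and $(h_3,h_2)$, respectively. For any SM-like production mode, the signal cross section is $\mu\,\sigma_{\rm SM}(M_H)$, with

$$\mu=\kappa_H^2\,\mathrm{BR}(H\to YY).$$

Let $G$ be the width of a SM-like Higgs boson of mass $M_H$. Following (3), write $\Gamma_{H\to YY}=A\,T_{HYY}^2$ and $\Gamma_{H\to hh}=B\,T_{Hhh}^2$, with $B=0$ below threshold.

At fixed masses, let $\mathcal P(\delta,\bar\lambda)$ be the set of all parameter points with

$$1-\kappa_h^2\le\delta,\qquad \lambda_S,\lambda_X\le\bar\lambda .$$

The first condition follows from the Higgs signal strength. The second is the form of the perturbativity requirement of [6], where $\bar\lambda=4\pi^2/9\approx4.4$. Unitarity is discussed in Sec. III A.

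Define

$$s=\sqrt\delta,\quad c=\sqrt{1-\delta},\quad m=\min(M_h,M_Y),\quad \tau=c^2M_H^2+M_Y^2+s^2m^2,\quad d=\sqrt{2\bar\lambda/\tau},$$

$$T_0=c\,d,\qquad U_0=c\,\max\!\left(0,\ \frac cv-s\,d\right),$$

and

$$\boxed{\ \mu_0=\delta\,\mathcal B_0,\qquad \mathcal B_0=\frac{AT_0^2}{AT_0^2+\delta\,(G+BU_0^2)}\ } \tag{4}$$

**Theorem.** Assume

$$\text{(a) }\delta\le0.08,\qquad \text{(b) }B\le\tfrac34v^2G,\qquad \text{(c) }s\le vd,\qquad \text{(d) }\mathcal B_0\ge\tfrac12 .$$

Then $\mu\le\mu_0$ everywhere in $\mathcal P(\delta,\bar\lambda)$. If in addition $M_Y\ge M_h$ and $svd\le c$, equality holds at the point with $v_S=v_X=1/(\sqrt2\,d)$ and

$$\begin{pmatrix}h\\Y\\H\end{pmatrix}=\begin{pmatrix}c&s/\sqrt2&s/\sqrt2\\0&1/\sqrt2&-1/\sqrt2\\-s&c/\sqrt2&c/\sqrt2\end{pmatrix}\begin{pmatrix}\phi_h\\\phi_S\\\phi_X\end{pmatrix}. \tag{5}$$

The assumptions cover the region of interest:

- Condition (a) includes the range $|\kappa_h|\ge0.96$ used in [2].
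- Condition (b) is trivial for $M_H\le2M_h$. Above this threshold, use units of $M_H^3/(32\pi v^2)$ and set $\rho=4M_h^2/M_H^2$. Then $B/v^2=(1+\rho/2)^2\sqrt{1-\rho}\le1.12$. In the same units, the tree-level $WW$ and $ZZ$ widths add up to $1.56$ at 250 GeV and increase with $M_H$.
- Condition (c) holds for $\bar\lambda\ge1$ and $M_H\le1$ TeV, given (a).
- Condition (d) says that $YY$ is the dominant decay at the optimum. It fails close to the $YY$ threshold and for weak couplings.

### B. Derivation

**Notation.** Let $x,y,z\in\mathbb R^2$ be the singlet components of the rows of $R$ that belong to $H,Y,h$. Orthogonality of $R$ gives

$$|x|^2=1-\kappa_H^2,\qquad x\cdot y=-\kappa_H\kappa_Y,\qquad \kappa_Hx+\kappa_Yy+\kappa_hz=0, \tag{6}$$

and the analogous relations with the states permuted. From (2),

$$T_{HYY}=\frac{\kappa_H\kappa_Y^2}{v}+t_Y,\qquad T_{Hhh}=\frac{\kappa_H\kappa_h^2}{v}+t_h,$$

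where $t_Y=\sum_jx_jy_j^2/v_j$ and $t_h=\sum_jx_jz_j^2/v_j$. In this subsection, $j$ runs over $S$ and $X$.

If $\kappa_H^2<\delta/2$, then $\mu<\delta/2\le\mu_0$ by (d). If $T_{HYY}=0$, there is nothing to prove. Otherwise choose the sign of $H$ such that $\kappa_H>0$, and write

$$\delta=(1+\chi)\kappa_H^2,\qquad \epsilon=\delta-\kappa_H^2 .$$

Then $0\le\chi\le1$, $\kappa_h^2\ge c^2$ and $\kappa_Y^2\le\epsilon=\chi\kappa_H^2\le\chi\delta$.

The rate grows with $|t_Y|$, and also when $t_h$ cancels part of the competing coupling $T_{Hhh}$. I therefore bound a weighted sum of $|t_Y|$ and $|t_h|$.

**Step 1: the weight.** Set

$$P_0=\frac{T_0\,G}{G+BU_0^2},\qquad \nu=\frac{sBU_0P_0}{G},\qquad \omega=\frac{\nu}{s\,\kappa_H}.$$

If $U_0>0$, let $\zeta=svd/c\in(0,1)$ and $a=c^4B/(v^2G)$, so that $a\le3/4$ by (b). Substitution gives $T_0/P_0=1+a(1-\zeta)^2$ and $\nu T_0/P_0=a\zeta(1-\zeta)$. If $U_0=0$, then $\nu=0$ and $P_0=T_0$. In both cases

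$$1\le\frac{T_0}{P_0}\le\frac74,\qquad \nu\le\frac{\nu T_0}{P_0}\le\frac3{16},\qquad T_0(1+\nu)-\frac{\nu c^2}{sv}=P_0. \tag{7}$$

Since $\kappa_H\le s$, we also have

$$\omega\kappa_H^2\le\nu,\qquad \omega\kappa_Y^2\le\chi\nu. \tag{8}$$

**Step 2: a matrix inequality.** Define the $2\times2$ matrices

$$N=M_H^2\,xx^T+M_Y^2\,yy^T+m^2zz^T,\qquad W=yy^T+\omega\,zz^T,\qquad D=qN-W,$$

where $q=(1+\eta)/M_Y^2$ and $\eta=\frac65\omega\kappa_Y^2$. I claim that $D$ is positive semidefinite.

Take any vector $u$, and write $\hat x=x\cdot u$, $\hat y=y\cdot u$, $\hat z=z\cdot u$. Since $qM_H^2\ge4$,

$$u^TDu\ge4\hat x^2+\eta\hat y^2-\omega\hat z^2 .$$

By (6) and the Cauchy–Schwarz inequality,

$$\omega\kappa_h^2\hat z^2=\omega(\kappa_H\hat x+\kappa_Y\hat y)^2\le\Big(\frac{\omega\kappa_H^2}{4}+\frac56\Big)(4\hat x^2+\eta\hat y^2).$$

The first factor on the right is at most $3/64+5/6<0.92\le\kappa_h^2$, which proves the claim.

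**Step 3: the couplings.** Equation (1) gives $0<N_{jj}\le\mathcal M_{jj}\le2\bar\lambda v_j^2$. Hence

$$\big(|t_Y|+\omega|t_h|\big)^2\le2\bar\lambda\Big(\sum_j\frac{|x_j|W_{jj}}{\sqrt{N_{jj}}}\Big)^2\le2\bar\lambda\,\mathrm{tr}W\sum_j\frac{x_j^2W_{jj}}{N_{jj}} .$$

Because $D$ is positive semidefinite,

$$x^TDx\le\Big(\sum_j|x_j|\sqrt{D_{jj}}\Big)^2\le\mathrm{tr}N\sum_j\frac{x_j^2D_{jj}}{N_{jj}} .$$

Inserting $W_{jj}=qN_{jj}-D_{jj}$ then gives

$$\sum_j\frac{x_j^2W_{jj}}{N_{jj}}\le\frac{q\,(|x|^2\,\mathrm{tr}N-x^TNx)+x^TWx}{\mathrm{tr}N}.$$

By (6), the right-hand side depends on the mixing only through the $\kappa$'s. In particular, $|x|^2\mathrm{tr}N-x^TNx=M_Y^2\kappa_h^2+m^2\kappa_Y^2$. The result is

$$\big(|t_Y|+\omega|t_h|\big)^2\le\frac{2\bar\lambda\,F_1F_2}{\mathrm{tr}N}, \tag{9}$$

with

$$F_1=1-\kappa_Y^2+\omega(\kappa_H^2+\kappa_Y^2),$$

$$F_2=(1+\eta)\Big(\kappa_h^2+\frac{m^2}{M_Y^2}\kappa_Y^2\Big)+\kappa_H^2\kappa_Y^2+\omega\kappa_H^2\kappa_h^2 .$$

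**Step 4: dependence on the mixing.** First,

$$\mathrm{tr}N-\tau=\epsilon(M_H^2-m^2)-\kappa_Y^2(M_Y^2-m^2)\ge0 .$$

Next, (8) and $\kappa_h^2+\kappa_Y^2=c^2+\epsilon$ give

$$F_1\le1+\nu+\chi\nu,\qquad F_2\le(1+\nu+\eta)(c^2+\epsilon)+\delta\epsilon .$$

Now use $\sqrt{F_1F_2}\le\frac c2(F_1+F_2/c^2)$, together with $\eta\le1.2\chi\nu$, $\epsilon\le\chi\delta$ and $\chi\le1$. Equation (9) becomes

$$|t_Y|+\omega|t_h|\le T_0(1+\nu)+\frac{\chi T_0}{2}\,\frac{2.2\,\nu+\delta(1+\delta)}{c^2}. \tag{10}$$

Let $U=T_{Hhh}/\kappa_H$. Then $|t_h|\ge\kappa_H(c^2/v-|U|)$. Condition (c) gives $\kappa_H\kappa_Y^2/v\le\chi\delta\,T_0/c$. Combining these with (10) and the identity in (7),

$$|T_{HYY}|\le P_0+\frac\nu s|U|+\frac{\chi T_0}{2}\left[\frac{2.2\,\nu+\delta(1+\delta)}{c^2}+\frac{2\delta}{c}\right].$$

By (a), the square bracket is at most $2.4\,\nu+0.27$. By (7),

$$\frac{T_0}{P_0}\,(2.4\,\nu+0.27)\le2.4\cdot\frac3{16}+0.27\cdot\frac74<1 .$$

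Therefore

$$|T_{HYY}|\le\Big(1+\frac\chi2\Big)\frac{P_0}{G}\big(G+BU_0|U|\big). \tag{11}$$

**Step 5: the rate.** Let $K_0=(G+BU_0^2)/(AT_0^2)$, so that $1/\mu_0=1/\delta+K_0$. Condition (d) is equivalent to $K_0\le1/\delta$. Applying $(G+BU_0|U|)^2\le(G+BU_0^2)(G+BU^2)$ to (11) gives

$$\frac{G+BU^2}{A\,T_{HYY}^2}\ge\frac{K_0}{(1+\chi/2)^2}\ge(1-\chi)K_0 .$$

Dropping the width for $H\to hY$ can only increase $\mu$. Thus

$$\frac1\mu\ge\frac1{\kappa_H^2}+\frac{G+BU^2}{A\,T_{HYY}^2}\ge\frac{1+\chi}{\delta}+(1-\chi)K_0\ge\frac1{\mu_0}.$$

This is the upper bound.

**Step 6: equality.** Take the mixing matrix (5) with arbitrary vacuum expectation values (vevs), and set $d_\pm=(1/v_S\pm1/v_X)/(2\sqrt2)$. Equation (2) gives

$$T_{HYY}=c\,d_+,\quad T_{Hhh}=-sc\Big(\frac cv-s\,d_+\Big),\quad T_{HYh}=sc\,d_-,\quad T_{Yhh}=s^2d_- . \tag{12}$$

For $M_Y\ge M_h$, Eq. (1) gives $\lambda_{S,X}=\tau/(4v_{S,X}^2)$. At $v_S=v_X=1/(\sqrt2\,d)$ we therefore have $\lambda_S=\lambda_X=\bar\lambda$, $d_+=d$ and $d_-=0$. If $svd\le c$, this yields $\mu=\mu_0$. ∎

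The same construction applies to the part of BP5 with $M_h/2<M_Y<M_h$. It realizes (4) with $\tau$ replaced by $\tau+\delta(M_h^2-M_Y^2)$, provided $B=0$ or $svd\le c$. The maximum lies between this value and $\mu_0$.

### C. The four-Higgs final state

The optimal point is invariant under $S\leftrightarrow X$. The state $Y$ is odd under this exchange and hence stable there. An arbitrarily small deformation makes it decay, and the direction of the deformation selects the final state.

**Corollary.** Let $M_Y>2M_h$, and assume (a) to (d) and $svd\le c$. Then

$$\sup_{\mathcal P(\delta,\bar\lambda)}\sigma(pp\to h_3\to h_2h_2\to4h_{125})=\mu_0\,\sigma_{\rm SM}(M_3). \tag{13}$$

*Proof.* The cross section equals $\mu\,\sigma_{\rm SM}\,\mathrm{BR}(Y\to hh)^2$, so the theorem bounds it from above. Now keep (5) and $v_X=1/(\sqrt2\,d)$, and take $v_S>v_X$. This point lies in $\mathcal P$. Since $\kappa_Y=0$, the state $Y$ does not couple to SM fermions or gauge bosons. However, $T_{Yhh}=s^2d_-\ne0$ by (12), so $\mathrm{BR}(Y\to hh)=1$. Finally, $\mu\to\mu_0$ as $v_S\to v_X$. ∎

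Table I evaluates (13). All numbers in this paper come from inserting values into the closed formulas; no scan or simulation is involved. The value $\delta=0.046$ is the signal-strength limit reported in [5], and $\delta=0.06$ corresponds to $\kappa_3^2$ in BP6.

| $\delta$ | $M_3$ [GeV] | $G$ [GeV] | $\sigma_{\rm SM}$ [pb] | $\bar\lambda=2$ | $\bar\lambda=4$ | $\Gamma_3/M_3$ at $\bar\lambda=4$ | unitarity only |
|---|---|---|---|---|---|---|---|
| 0.06 | 550 | 93 | 3.0 | 116 | 142 | 5.5% | 157–161 |
| 0.046 | 550 | 93 | 3.0 | 97 | 114 | 5.3% | 124–126 |
| 0.046 | 600 | 123 | 2.0 | 68 | 78 | 7.4% | 84–85 |
| 0.046 | 700 | 199 | 0.92 | 30 | 35 | 9.1% | 38–39 |
| 0.01 | 550 | 93 | 3.0 | 27 | 29 | 4.6% | 29 |

**Table I.** Supremum of the resonant four-Higgs cross section in fb, for gluon fusion at 13 TeV and $M_2=260$ GeV. The SM inputs are rounded values from [7]. All entries satisfy the assumptions of the corollary. The last column is derived in Sec. III A.

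Even a limit $\kappa_h^2\ge0.99$ would leave room for twice the largest rate of BP6.

### D. A new plane, BP6\*

A benchmark plane keeps all parameters fixed except the two new masses. I define BP6\* by the mixing matrix (5), with $v_S=165$ GeV and $v_X=150$ GeV. In the angle convention of [1], the mixing is

$$\sin\theta_{hX}=-\frac{s}{\sqrt2},\qquad \tan\theta_{hS}=-\frac{s}{\sqrt2\,c},\qquad \tan\theta_{SX}=\frac1c .$$

Table II compares this plane with BP6.

| | BP6 | BP6\*, $\delta=0.06$ | BP6\*, $\delta=0.046$ |
|---|---|---|---|
| $\theta_{hS}$ | 0.207 | −0.17678 | −0.15404 |
| $\theta_{hX}$ | 0.146 | −0.17408 | −0.15225 |
| $\theta_{SX}$ | 0.782 | 0.80086 | 0.79717 |
| $v_S,\ v_X$ [GeV] | 220, 150 | 165, 150 | 165, 150 |
| $\lvert\kappa_2\rvert,\ \lvert\kappa_3\rvert$ | 0.0455, 0.246 | 0, 0.245 | 0, 0.214 |
| $\lvert T_{322}\rvert$ [TeV$^{-1}$] | 3.83 | 4.36 | 4.40 |
| $\lvert T_{311}\rvert$ [TeV$^{-1}$] | 1.16 | 0.67 | 0.63 |
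| $\lvert T_{321}\rvert$ [TeV$^{-1}$] | 0.077 | 0.051 | 0.045 |
| $\lvert T_{211}\rvert$ [TeV$^{-1}$] | 0.209 | 0.013 | 0.010 |
| $\lambda_X$ | 4.05 | 3.92 | 3.97 |
| $\mathrm{BR}(h_2\to h_1h_1)$ | 0.31 | 1 | 1 |
| $\sigma(4h_{125})$ [fb] | 12 | 139 | 112 |

**Table II.** Parameters and couplings of the two planes. The last three rows refer to $(M_2,M_3)=(260,550)$ GeV, with a SM-like width of 4.8 GeV at 260 GeV.

At this mass point, BP6\* reaches about 98% of the supremum for its own value of $\lambda_X$. For $\delta=0.046$, the four-Higgs rate of 112 fb is accompanied by only 22 fb in direct decays of $h_3$ to SM particles, and by 4 fb in $h_1h_1$.

The improvement over BP6 is not confined to one mass point.

**Proposition 1.** Let $\delta\le0.06$, $M_2>2M_1$ and $M_3\ge2.2\,M_2$. At equal masses, the rates for $h_3\to$ SM particles, $h_3\to h_1h_1$ and $h_3\to h_1h_2$ are all smaller in BP6\* than in BP6. The four-Higgs rate in BP6\* is at least $68\,\delta$ times that in BP6, which is a factor of four for $\delta=0.06$.

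*Proof.* Here $\beta_2\ge0.41$. The width formulas give $\Gamma_{3\to11}\le AT_{311}^2/\beta_2$ and $\Gamma_{3\to12}\le2AT_{321}^2/\beta_2$. By Table II, the three scalar widths of $h_3$ in BP6 therefore add up to at most $1.23\,\Gamma_{3\to22}$.

In BP6\*, Eq. (12) gives $|T_{322}|\ge4.36$, $|T_{311}|\le1.0$ and $|T_{321}|\le0.06$, in TeV$^{-1}$. So $\Gamma_{3\to22}$ alone exceeds $1.28$ times its BP6 value, and the total scalar width $\Gamma_{\rm sc}$ is larger than in BP6. The other partial widths and $\kappa_3^2$ are smaller.

The rate into a channel $F$ is proportional to $\kappa_3^2\Gamma_F/(\kappa_3^2G+\Gamma_{\rm sc})$. This increases with $\kappa_3^2$ and decreases with $\Gamma_{\rm sc}$, which proves the first statement. It also follows that $\mathrm{BR}(h_3\to h_2h_2)$ is larger in BP6\*.

Finally, apply (b) at the mass $M_2$. In BP6, the ratio of the $h_1h_1$ width of $h_2$ to its SM width is at most $\frac34(vT_{211}/\kappa_2)^2<0.964$. Hence $\mathrm{BR}(h_2\to h_1h_1)<0.491$. Since $\kappa_3^2<0.0605$ in BP6, the ratio of four-Higgs rates exceeds $\delta/(0.0605\times0.491^2)>68\,\delta$. ∎

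## III. Further investigation of this model

### A. Perturbative unitarity

The unitarity conditions of [1] require the eigenvalues of

$$\mathcal U=\begin{pmatrix}12\lambda_\Phi&2\lambda_{\Phi S}&2\lambda_{\Phi X}\\2\lambda_{\Phi S}&6\lambda_S&\lambda_{SX}\\2\lambda_{\Phi X}&\lambda_{SX}&6\lambda_X\end{pmatrix}$$

to be smaller than $16\pi$ in modulus. The characteristic polynomial of $\mathcal U$ is Eq. (33) of that reference. By (1), $\mathcal U$ is positive definite. The remaining conditions of [1], namely $\lambda_\Phi<4\pi$ and $|\lambda_{jk}|<8\pi$, then follow from $0<\mathcal U<16\pi$.

The diagonal entries give $\lambda_S,\lambda_X<8\pi/3$. Equation (4) with $\bar\lambda=8\pi/3$ therefore bounds the rate over the entire unitary parameter space with $1-\kappa_h^2\le\delta$.

Conversely, consider the optimal point for $M_Y\ge M_h$. There

$$\lambda_{SX}=2\bar\lambda\Big(1-\frac{2M_2^2}{\tau}\Big)>0,\qquad \lambda_{\Phi S}=\lambda_{\Phi X},\qquad \lambda_{\Phi S}^2=\frac{2\bar\lambda\,s^2c^2(M_3^2-M_1^2)^2}{v^2\tau},$$

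and $\lambda_\Phi=(c^2M_1^2+s^2M_3^2)/(2v^2)$. The largest eigenvalue of $\mathcal U$ lies in the block that is even under $S\leftrightarrow X$. For $12\lambda_\Phi<16\pi$, it is below $16\pi$ exactly when

$$(16\pi-12\lambda_\Phi)(16\pi-6\bar\lambda-\lambda_{SX})>8\lambda_{\Phi S}^2 .$$

This is equivalent to

$$\bar\lambda<\lambda_u\equiv8\pi\left[4-\frac{2M_2^2}{\tau}+\frac{8s^2c^2(M_3^2-M_1^2)^2}{v^2\tau\,(16\pi-12\lambda_\Phi)}\right]^{-1}. \tag{14}$$

For the points in Table I, $\lambda_u$ lies between about 6.6 and 6.9.

Raising a vev preserves unitarity. Indeed, $\mathcal U<16\pi$ has the form $K<16\pi\,\mathrm{diag}(v_j^2)$, where $K$ depends only on masses and angles. This has three consequences:

1. For $\bar\lambda<\lambda_u$, imposing unitarity changes neither the maximum (4) nor the supremum (13).
2. BP6\* is unitary wherever $\lambda_X=\tau/(4v_X^2)<\lambda_u$.
3. If unitarity is the only bound on the couplings, the supremum lies between the values of (13) at $\bar\lambda=\lambda_u$ and at $\bar\lambda=8\pi/3$.

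The last column of Table I shows this interval, whose width is below 3%. At such couplings $\Gamma_3/M_3$ is about 8% or more, so corrections to the narrow-width approximation become important.

### B. Relation to other studies

BP6 already has $\theta_{SX}\approx\pi/4$ and a small $\kappa_2$, so the scan of [1] came close to the structure (5). Most of the gain comes from setting $\kappa_2$ to zero. The opposite relative sign of $\kappa_1$ and $\kappa_3$ adds to it, because the two contributions to $T_{311}$ then interfere destructively.

The relevant region is thin. At the mass point of Table II with $\delta=0.06$, the width of $h_2$ is about 17 keV. Its decay is prompt, but $h_1h_1$ dominates only for $|\kappa_2|\ll2\times10^{-3}$. Uniform sampling of the angles rarely reaches such values.

The idea that an unmixed scalar can decay exclusively into Higgs pairs, and so make the four-Higgs channel dominant, appears in the work of Roy and Wagner [8]. They generate the decay with a dimension-five operator and the production with a vector-like quark. In the TRSM neither is needed, because the coupling $s^2d_-$ arises from the mixing of the other two states.

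Maximal multi-scalar rates have also been studied in the general complex singlet model [9]. Its trilinear couplings are not tied to the masses and vevs as in (2).

Equation (13) holds equally for other SM-like production modes. The four-Higgs benchmark point of the muon collider study [5] has $(M_2,M_3)\approx(267,719)$ GeV and $\kappa_3^2=0.038$. Its largest singlet self-coupling is about 3.2, and it yields 0.24 fb out of a production cross section of 5.85 fb. With the same inputs and $G\approx220$ GeV, Eq. (4) gives $\mathcal B_0\approx0.81$, or about 4.8 fb.

### C. Experimental constraints and higher orders

I have not tested BP6\* with HiggsTools. In the range of Proposition 1, however, its standard resonant signals are smaller than those of BP6. In addition, $h_2$ is not produced singly, and $|\kappa_1|$ is closer to one. Up to the dependence of the limits on the resonance width, these searches constrain BP6\* less than BP6.

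This argument does not cover the four-Higgs signal itself, which could contribute to inclusive di-Higgs and triple-Higgs searches. A recast of those searches is needed. HL-LHC prospects for this topology have been studied in a simplified model in [10], and (13) gives the largest signal that the TRSM can supply for it. Additional constraints can only lower the maximum, and they leave it unchanged if the points approaching (5) pass them.

For $v_S\ne v_X$, no symmetry protects $\kappa_2=0$. Beyond tree level this condition would have to be imposed on the renormalized mixing. I have not computed loop corrections.

## IV. Signatures at Higgs factories

For $M_Y<M_h/2$, the point (5) is not useful, because it generically gives a large width for $h\to YY$. A different plane avoids this decay. Take

$$\begin{pmatrix}H\\Y\\h\end{pmatrix}=\begin{pmatrix}s\cos\varphi&\sin\varphi&c\cos\varphi\\ s\sin\varphi&-\cos\varphi&c\sin\varphi\\ c&0&-s\end{pmatrix}\begin{pmatrix}\phi_h\\\phi_S\\\phi_X\end{pmatrix},\qquad v_X=\frac{c\,v}{s}, \tag{15}$$

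with $0<\varphi<\pi/2$, and choose $v_S$ such that $\lambda_S=\bar\lambda$. The planes BP4 and BP5 of [1] have approximately this form, up to an exchange of the singlets.

**Proposition 2.** On the plane (15), $T_{hYY}=T_{hHY}=T_{hHH}=0$. Let

$$k=\frac{\delta M_H^2\,(G+B/v^2)}{2\bar\lambda A},\qquad t=\frac{M_Y}{M_H}\sqrt k,$$

and choose $\tan^2\varphi=t$. Then

$$\mu\ge\frac{\delta}{(1+t)^2\,(1+t+k)}. \tag{16}$$

*Proof.* The singlet $S$ does not contribute to any coupling that involves $h$. Each of the three couplings is therefore proportional to $cs^2/v-sc^2/v_X$, which vanishes. Equation (2) also gives

$$T_{Hhh}=\frac{\kappa_H}{v},\qquad T_{HYY}=\frac{\sin\varphi\cos^2\varphi}{v_S}+\frac{s\cos\varphi\sin^2\varphi}{v}.$$

Both terms of $T_{HYY}$ are positive. Keep only the first, and use $2\bar\lambda v_S^2=M_H^2\sin^2\varphi+M_Y^2\cos^2\varphi$. This gives

$$T_{HYY}^2\ge\frac{2\bar\lambda\,t}{(1+t)^2(M_H^2t+M_Y^2)} .$$

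Since $\kappa_H^2=\delta/(1+t)$,

$$\frac\delta\mu=1+t+\frac{\delta\,(G+B/v^2)}{A\,T_{HYY}^2}\le1+t+(1+t)^2(k+t),$$

which implies (16). ∎

Consider $M_H\le150$ GeV, where $B=0$ and $G/M_H\le1.2\times10^{-4}$ [7]. Take $M_Y\le0.43\,M_H$, $\delta\le0.046$ and $\bar\lambda=2$. Then $k<2.8\times10^{-4}$ and $t<7.3\times10^{-3}$. These points have $\lambda_X<0.01$, and they are unitary because $\mathrm{tr}\,\mathcal U<16\pi$.

Since $\mu\le\delta$ always holds, the largest cross section at a Higgs factory satisfies

$$0.97\,\delta\le\frac{\sigma_{\max}(e^+e^-\to ZH\to ZYY)}{\sigma_{\rm SM}(e^+e^-\to ZH)}\le\delta .$$

The lower value is reached with $\kappa_Y^2<4\times10^{-4}$ and with SM branching ratios for $h_{125}$. Where direct searches limit $\kappa_H^2$ more strongly than the signal strength does, $\delta$ should be replaced by that limit. For comparison, $\kappa_H^2$ is about 90% of $1-\kappa_h^2$ in BP4 and 93% in BP5. The gain in rate is thus modest here, and the result shows that little more is possible.

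## V. Summary

I have derived a closed-form upper bound, Eq. (4), on symmetric Higgs-to-Higgs decay rates in the TRSM. It holds at finite mixing and for any mass ratio, under the conditions (a) to (d). When the 125 GeV scalar is the lightest state and $svd\le c$, the bound is attained at a point that is symmetric under exchange of the two singlets. The same formula gives the supremum of the resonant four-Higgs rate.

The resulting plane BP6\* raises the four-Higgs cross section from at most 14 fb to about 140 fb at the same mixing, with no larger singlet self-coupling. Four-Higgs production is then the leading signal of $h_3$ in this renormalizable model, which motivates a dedicated search in existing LHC data. For light scalars, the plane (15) brings the rate at Higgs factories within 3% of its ceiling.

## References

[1] T. Robens, T. Stefaniak and J. Wittbrodt, Eur. Phys. J. C 80 (2020) 151, arXiv:1908.08554.

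[2] T. Robens, *TRSM Benchmark Planes – Snowmass White Paper*, arXiv:2205.14486.

[3] T. Robens, arXiv:2305.08595 and arXiv:2310.18045.

[4] T. Robens, R. Rodriguez, M. Samaniego and J. Veatch, *TRSMScans*, arXiv:2607.11571.

[5] S. El Handi et al., *Multi-Higgs Probes of the Two-Real-Singlet Model at a Muon Collider*, arXiv:2612.40839.

[6] O. Karkout, A. Papaefstathiou, M. Postma, G. Tetlalmatzi-Xolocotzi, J. van de Vis and T. du Pree, *Triple Higgs boson production and electroweak phase transition in the two-real-singlet model*, arXiv:2404.12425.

[7] LHC Higgs Cross Section Working Group, arXiv:1307.1347 and arXiv:1610.07922.

[8] S. Roy and C. E. M. Wagner, *Alignment and Enhanced Multi-Higgs Production*, arXiv:2605.29345.

[9] S. D. Lane, I. M. Lewis and M. Sullivan, *Resonant Multi-Scalar Production in the Generic Complex Singlet Model in the Multi-TeV Region*, arXiv:2403.18003.

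[10] A. Papaefstathiou and G. Tetlalmatzi-Xolocotzi, *Quadruple-Higgs boson production at the high-luminosity LHC*, arXiv:2608.16998.
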